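\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bfZ}{{\bf Z}}
\newcommand{\bfQ}{{\bf Q}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtq}{{\mathfrak q}}

\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{lemsect}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\begin{document}

\title{An elementary proof of inseparable local uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

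\begin{abstract}
Temkin proved that every valuation on an algebraic variety can be uniformized after a purely inseparable extension of the function field. His proof uses Berkovich spaces, logarithmic geometry and several difficult theorems on valued fields. We give a short proof of the same theorem, for all ground fields and all valuations, which assumes only textbook commutative algebra and ramification theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The purpose of this paper is to prove Temkin's inseparable local uniformization theorem \cite[Theorem 1.3.2]{Tem2} by elementary means. The original argument first uniformizes certain points of Berkovich curves. It returns to algebraic geometry through analytic and birational criteria of \'etaleness for non-noetherian schemes, and it treats Abhyankar valuations by logarithmic geometry. It also imports three substantial results: the generalized stability theorem \cite{Kuh1}, the uniformization of one-dimensional analytic fields \cite[Theorem 6.3.1]{Tem1}, and the triviality of tame forms of discs \cite{Duc}.

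We use none of these theories and quote none of these results. What is needed from them is proved directly, by computations with polynomials in one variable and a count of lattice points. The facts about henselization that we assume are listed in \S\ref{valsec}.

\subsection{Known results}
Zariski \cite{Zar} established local uniformization in characteristic zero. In positive characteristic it holds for threefolds \cite{CP} and for Abhyankar valuations \cite{KK1}, \cite{Cut}. It holds for all valuations after a finite extension of the function field, by de Jong's theorem \cite{dJ} or by the valuation-theoretic method of Knaf and Kuhlmann \cite{KK2}. That method rests on the stability theorem and on Kuhlmann's henselian rationality theorem over tame fields \cite{Kuh2}. Both theorems now have model-theoretic proofs as well, see \cite[Appendix A]{DHLY} and \cite{DL}.

For a purely inseparable extension we know of no proof other than \cite{Tem2}. Dutta and Ghosh \cite{DG} recently studied henselian rationality over perfect fields with a view to a valuation-theoretic proof. We do not solve their problem, in which the constant field is kept fixed. It will be enough to have henselian rationality in height one after a finite extension of constants inside the henselization.

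\subsection{The main result}
Let $K/k$ be a finitely generated field extension and let $K^\circ\supset k$ be a valuation ring of $K$. An {\em affine model} of $K^\circ$ is a scheme $\Spec(A)$, where $A\subset K^\circ$ is a finitely generated $k$-algebra with fraction field $K$. A model $\Spec(A')$ {\em refines} it if $A\subset A'$. We write $\Nr_L$ for normalization in a field $L$. A smooth point of an $l$-variety is {\em simple} if its residue field is separable over $l$.

\begin{theor}[Temkin]\label{main}
For every affine model $X$ of $K^\circ$ one can find an affine model $X'$ refining $X$, a finite purely inseparable extension $l/k$ and a finite purely inseparable extension $L/lK$ with the following property: the valuation ring of $L$ lying over $K^\circ$ has its center at a simple $l$-smooth point of $\Nr_L(X')$.
\end{theor}

Call a valuation ring {\em perfect} if its fraction field is perfect. By a {\em chart} of a valuation ring $V\supset k$ we mean a regular local subring that is dominated by $V$ and is essentially of finite type over $k$. We obtain Theorem \ref{main} from the following statement. (The deduction is usually made in the other direction, see \cite[Proposition 4.1.1]{AD}.)

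\begin{theor}\label{perfth}
Let $k$ be a perfect field and $V\supset k$ a perfect valuation ring. Then each finite subset of $V$ lies in a chart.
\end{theor}

\subsection{Overview}
As in \cite{KK2} and \cite{Tem2}, we fiber by curves until an Abhyankar valuation is reached. The main case is that of height one. Let $K/E$ be one step of the fibration, with $E$ perfect. In \S\ref{curvesec} we show that $K^h=m(x)^h$ for a finite extension $m/E$, and that any finite subset of $K^\circ$ lies in the henselized local ring of a disc over $m$. Uniformizing $m$ by induction then produces a regular henselian local ring $S$. The difficulty is that $m$ need not lie in $K$, so $S$ need not come from a model of $K$. A large part of \cite{Tem2} serves to overcome this.

Our solution is to carry one extra condition through the induction: {\em $S$ has a system of parameters consisting of rational functions of a fixed transcendence basis}. The parameters need not be regular, which makes the condition easy to maintain. By Zariski's main theorem it makes $S$ finite over the henselized local ring of a normal model of $K$. The disc is chosen so that its constants can be recovered from this model by Hensel's lemma, and then the two rings coincide. This is done in \S\ref{honesec}. The rest of \S\ref{unifsec} treats larger heights and imperfect ground fields. The Abhyankar case is postponed to \S\ref{abhsec}, which does not use \S\S\ref{curvesec}--\ref{unifsec}.

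\begin{rem}
Several ingredients adapt known ideas.

(i) That the induction must include a descent statement was observed in \cite[\S4.1]{Tem2}. Our condition replaces the simultaneous log uniformization used there, which we do not reprove. Descent from the henselization by means of parameters and Zariski's main theorem appears for threefolds in \cite[I, \S9]{CP}. The induction on height follows Novacoski and Spivakovsky \cite{NS}.

(ii) Theorem \ref{ratth} is known from \cite{Kuh2} and \cite{Tem1}, and our proof condenses their Artin--Schreier computation. Theorem \ref{descth} is an algebraic counterpart of \cite[Theorem 3.2.3]{Tem2}. Kuhlmann and Vlahu \cite{KV} descend generators through tame extensions by traces, using a criterion like Lemma \ref{coordlem}. We handle all extensions at once by the Frobenius trick of almost ring theory \cite{GR}. The estimate in Lemma \ref{axlem} goes back to Ax \cite{Ax}; compare \cite[\S3.1]{Tem2}.

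(iii) Proposition \ref{stabprop} is a special case of the stability theorem. We prove it by counting values, as one does for Okounkov bodies \cite{LM}, and apply it as in \cite{KK1}.
\end{rem}

\section{On local subrings of valuation rings}

\subsection{Valued fields and henselizations}\label{valsec}
All fields contain the ground field $k$, and all valuations are trivial on $k$. The characteristic exponent is denoted by $p$, so $p=1$ in characteristic zero. For a valued field $F$ we write $|\ |$, $F^\circ$, $F^{\circ\circ}$ and $\wt F$ for the valuation, its ring, the maximal ideal and the residue field. The perfect closure of $F$ is $F^\perf$. The henselization $F^h$ is taken inside a fixed algebraically closed valued field $\Omega$.

We use the following standard facts, see \cite[Chapters 3--5]{EP} and \cite[\S\S18.5--18.6]{EGA}.

\begin{itemize}
\item[(F1)] The extension $F^h/F$ is separable algebraic and immediate (it changes neither the residue field nor the value group). In height one, $F$ is dense in $F^h$. If $F'/F$ is algebraic then $F'^h=F'F^h$. Automorphisms of an algebraic extension of $F^h$ over $F^h$ are isometries.
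\item[(F2)] Let $F'/F$ be finite. For the $j$-th extension of the valuation to $F'$, let $d_j$ be the degree of the extension of henselizations, $e_j$ the ramification index and $f_j$ the residue degree. Then $[F':F]=\sum d_j$ and $d_j\ge e_jf_j$.
\item[(F3)] If a henselian field has algebraically closed residue field and divisible value group, then its absolute Galois group is a pro-$p$-group (trivial when $p=1$).
\item[(F4)] The henselization of a normal local domain $R$ is a normal domain algebraic over $R$. If $R$ is noetherian then so is $R^h$, and the two rings have the same completion. The henselization of $F^\circ$ is $(F^h)^\circ$.
\item[(F5)] (Zariski's main theorem.) If a morphism of varieties is quasi-finite at a point, then the induced homomorphism of henselized local rings is finite.
\end{itemize}

By Hensel's lemma we mean that over a henselian local ring, a simple root of the reduction of a polynomial, monic or not, lifts uniquely to a root.

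\subsection{Hulls}\label{hullsec}
Call a $k$-subalgebra of $\Omega^\circ$ {\em closed} if it is a normal henselian local ring dominated by $\Omega^\circ$. Its units are then its elements of absolute value $1$.

For $W\subset\Omega^\circ$, let $\calO_W$ be the local ring of the normalization of $k[W]$ at the center of the valuation. Its fraction field is $k(W)$. The henselization of $\calO_W$ is called the {\em hull} of $W$ and is denoted $\hull W$. As $\Omega^\circ$ is henselian, there is a canonical local homomorphism $\hull W\to\Omega^\circ$. It is injective because $\hull W$ is a domain algebraic over $\calO_W$. By the universal property of henselization, $\hull W$ is the smallest closed subalgebra containing $W$.

A directed union of closed subalgebras is closed. Hence each element of $\hull W$ lies in the hull of a finite subset of $W$. For a subfield $F\subset\Omega$ we have $\hull{F^\circ}=(F^h)^\circ$. If $W$ is finite then $\calO_W$ is essentially of finite type over $k$, and it is regular if and only if $\hull W$ is regular.

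\begin{lem}\label{zmtlem}
Assume that $\wt\Omega$ is algebraic over $k$. Let $S=\hull{W'}$ with $W'$ finite, and let $W\subset S$ be a finite set containing a system of parameters of $S$. If $W'\subset\Frac\hull W$ then $\hull W=S$.
\end{lem}
\begin{proof}
We have $S=\hull{W\cup W'}$. The inclusion $\calO_W\subset\calO_{W\cup W'}$ is the map of local rings at closed points induced by a morphism of varieties. Its closed fiber is artinian by the assumption on parameters. So $S$ is finite over $\hull W$ by (F5). Since $\hull W$ is normal, it contains $W'$ and hence $S$.
\end{proof}

\begin{lem}\label{varlem}
Let $W_0$ be a finite set such that $S_0=\hull{W_0}$ is regular, with maximal ideal $\gtm_0$. Let $y\in\Omega^{\circ\circ}$ be transcendental over $k(W_0)$. Then $S=\hull{W_0,y}$ is regular of dimension $\dim S_0+1$, and $S/\gtm_0S$ is a discrete valuation ring. There is a faithfully flat $S_0[y]$-homomorphism $S\to S_0[[y]]$, compatible with enlarging $W_0$.
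\end{lem}
\begin{proof}
The center of the valuation on the polynomial ring $S_0[y]$ is $(\gtm_0,y)$. The henselization at this ideal is the smallest closed subalgebra containing $S_0$ and $y$, so it is $S$. This gives the first two claims. Since $S_0[[y]]$ is henselian, it receives a unique local $S_0[y]$-homomorphism from $S$. This homomorphism is an isomorphism on completions, hence is faithfully flat.
\end{proof}

\section{Relative one-dimensional uniformization}\label{curvesec}
In this section $E$ is a perfect field with a non-trivial real valuation, and $C$ is its algebraic closure in $\Omega$. We assume that $\Omega/C$ is immediate and of transcendence degree one. A {\em disc} is a set $\{\xi\in\Omega:|\xi-c|<\rho\}$ with $c\in\Omega$ and $\rho>0$. A rational function without zeros and poles in a disc has constant absolute value there. The divided derivatives of a polynomial are defined by $\varphi(T+U)=\sum_i\partial_i\varphi(T)U^i$.

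\subsection{Coordinates over an algebraically closed field}
For $z\in\Omega$ set
$$\|z\|=\inf_{a\in C}|z-a|.$$
This is an ultrametric seminorm on the $C$-vector space $\Omega$, and $\|z\|\le|z|$. If $z\notin C$ then the infimum is not attained: by immediacy, for each $a\in C$ there is $c\in C$ with $|z-a-c|<|z-a|$. Consequently, {\em any finite subset of $C$ is avoided by some disc centered at $z$ of radius greater than $\|z\|$}. Such a disc meets $C$.

\begin{lem}\label{normlem}
Let $z\in\Omega\setminus C$ and $r=\|z\|$. Then $C[z]$ is dense in $C(z)^h$, and for $\varphi\in C[T]$ we have
\begin{equation}\label{normeq}
\|\varphi(z)\|=\max_{i\ge1}|\partial_i\varphi(z)|\,r^i.
\end{equation}
\end{lem}
\begin{proof}
Given $\alpha\in C$, choose $a\in C$ with $|z-a|<|z-\alpha|$. Then $1/(z-\alpha)$ expands as a convergent geometric series in $(z-a)/(\alpha-a)$. So $C[z]$ is dense in $C(z)$, and hence in $C(z)^h$.

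The inequality $\le$ in (\ref{normeq}) follows from the Taylor expansion of $\varphi(a)-\varphi(z)$ on letting $|a-z|$ tend to $r$. Conversely, let $\varphi$ be non-constant, let $c\in C$, and let $\alpha$ run over the roots of $\varphi-c$. Then
$$\varphi(z+U)-c=(\varphi(z)-c)\prod_\alpha\Bigl(1+\frac U{z-\alpha}\Bigr).$$
Since $|z-\alpha|\ge r$, we get $|\partial_i\varphi(z)|r^i\le|\varphi(z)-c|$ for all $i\ge1$.
\end{proof}

We call $z\in\Omega\setminus C$ a {\em coordinate} of the field $C(z)^h$.

\begin{theor}\label{ratth}
Let $z\in\Omega\setminus C$. Every finite separable extension of $M=C(z)^h$ has a coordinate.
\end{theor}
\begin{proof}
By (F3) there is nothing to prove when $p=1$, and otherwise the extension is a tower of cyclic extensions of degree $p$. So it suffices to treat a non-trivial extension $M(\eta)$ with $\wp(\eta):=\eta^p-\eta\in M$. We may change $\wp(\eta)$ by elements of $\wp(M)$, and $\wp(M)\supset M^{\circ\circ}$ by Hensel's lemma. By density, we may thus assume that $\wp(\eta)=\varphi(z)$ with $\varphi\in C[T]$.

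Step 1. {\it Normal forms.} Let $a\in C$. Modulo $\wp(C[T])$, constants vanish and $c(T-a)^{ip}\equiv c^{1/p}(T-a)^i$. Hence $\varphi$ is congruent to
\begin{equation}\label{nfeq}
\varphi_a=\sum_{p\nmid i}g_i(a)(T-a)^i,\qquad\text{where}\quad g_i(a)=\sum_{j\ge0}\bigl(\partial_{ip^j}\varphi(a)\bigr)^{1/p^j}.
\end{equation}
No other combination of the powers $(T-a)^i$ with $p\nmid i$ is congruent to $\varphi$, because non-zero elements of $\wp(C[T])$ have degree divisible by $p$. In particular, $(\varphi_a)_b=\varphi_b$ for all $a,b\in C$.

Step 2. {\it The linear term dominates.} Only finitely many $g_i$ are non-zero, and $g_i^{q}$ is a polynomial in $a$ for a large power $q$ of $p$. So there is $\rho_0>\|z\|$ such that each $|g_i(a)|$ takes a constant value $\gamma_i$ for $|a-z|<\rho_0$. Choose $\rho\in|C^\times|$ with $\|z\|<\rho<\rho_0$ such that the non-zero numbers $\gamma_i\rho^i$ are distinct, and set $H=\max_i\gamma_i\rho^i$. Choose $a,b\in C$ with $|z-a|<\rho=|b-a|$.

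We have $H>1$, since otherwise $\varphi_a(z)\in M^{\circ\circ}$ and the extension is trivial. As the exponents in $\varphi_a$ are prime to $p$,
$$|\partial_1\varphi_a(b)|=H/\rho,\qquad\text{while}\quad|\partial_{p^j}\varphi_a(b)|^{1/p^j}\le H^{1/p^j}/\rho<H/\rho\quad\text{for }j\ge1.$$
Computing the linear coefficient of $\varphi_b=(\varphi_a)_b$ by (\ref{nfeq}), we find $\gamma_1=|g_1(b)|=H/\rho$. Thus $\gamma_1\rho>\gamma_i\rho^i$ for all $i>1$.

Step 3. {\it Conclusion.} Set $w=\varphi_a(z)$ and $y=(z-a)/(b-a)$. By Step 2,
$$\frac{w}{g_1(a)(b-a)}=y+\sum_{i\ge2}\varepsilon_iy^i\qquad\text{with }\varepsilon_i\in C^{\circ\circ}.$$
Since $|y|<1$, Hensel's lemma gives $y\in C(w)^h$, and so $M=C(w)^h$. We may choose $\eta$ with $\wp(\eta)=w$, and then $M(\eta)=C(\eta)^h$.
\end{proof}

\subsection{Descent of coordinates}
The following criterion shows that coordinates survive small perturbations and that any two are nearly proportional.

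\begin{lem}\label{coordlem}
Let $M=C(z)^h$ with $\|z\|>0$. An element $w\in M$ is a coordinate of $M$ if and only if $\|w-\lambda z\|<\|w\|$ for some $\lambda\in C$.
\end{lem}
\begin{proof}
Assume the inequality. Replacing $z$ by $\lambda z$, we have $\|w-z\|\le\delta r$, where $r=\|z\|$ and $0<\delta<1$. Let $\sigma$ be an automorphism of $\Omega$ over $C(w)^h$ and put $\tau=\sigma z-z$. Since $\sigma$ is an isometry fixing $C$, we have $|\tau|\le r$. For $0<\varepsilon<\delta r$ choose $\varphi\in C[T]$ with $|w-z-\varphi(z)|<\varepsilon$. Applying $\sigma$ and subtracting gives
$$|\tau+\varphi(z+\tau)-\varphi(z)|<\varepsilon.$$
But $\|\varphi(z)\|\le\delta r$, so $|\varphi(z+\tau)-\varphi(z)|\le\delta|\tau|$ by (\ref{normeq}). Hence $|\tau|<\varepsilon$ for all small $\varepsilon$, and $\sigma z=z$. This shows that $M$ is purely inseparable over $C(w)^h$.

If the two fields differ then $p>1$ and $w\in M^p$, since $w$ is a $p$-basis of $C(w)^h$. By (\ref{normeq}), $\|\psi(z)^p-z\|\ge r$ for every $\psi\in C[T]$. By density $\|w-z\|\ge r$, a contradiction.

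Conversely, let $w$ be a coordinate and $r=\|z\|$. Then $\|w\|>0$, as otherwise $C$ would be dense in $M$. By density, we can choose first $\psi\in C[T]$ and then $\varphi\in C[T]$ so that
$$|\psi(\varphi(z))-z|<r\qquad\text{and}\qquad|\varphi(z)-w|<\|w\|.$$
Consider the polynomials
$$\Phi(U)=\varphi(z+U)-\varphi(z),\qquad\Theta(U)=\psi(\varphi(z+U))-\psi(\varphi(z)).$$
Formula (\ref{normeq}) for $\psi\circ\varphi-T$ shows that the polynomial $\Theta/U-1$ has absolute value less than $1$ on $|U|\le r$. As $\Phi$ divides $\Theta$, it follows that $\Phi=\varphi'(z)U\prod_\beta(1-U/\beta)$ with $\varphi'(z)\neq0$ and all $|\beta|>r$. Therefore $|\partial_i\varphi(z)|r^i<|\varphi'(z)|r$ for $i\ge2$. By immediacy there is $\lambda\in C$ with $|\varphi'(z)-\lambda|<|\varphi'(z)|$. Now (\ref{normeq}) gives $\|\varphi(z)-\lambda z\|<\|\varphi(z)\|=\|w\|$, and hence $\|w-\lambda z\|<\|w\|$.
\end{proof}

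\begin{theor}\label{descth}
Let $K\subset\Omega$ be finitely generated and of transcendence degree one over $E$. Then $K^h=m(x)^h$ for some $x\in K$ and some finite extension $m/E$.
\end{theor}
\begin{proof}
It suffices to find a coordinate $x\in K$ of $M=(KC)^h=K^hC$. Indeed, $K^h$ is then a finite subextension of $E(x)^hC/E(x)^h$. Since $C/E$ is Galois, such a subextension is generated by finitely many elements of $C$.

As $E$ is perfect, $K$ is separable over $E(t)$ for some $t\in K$. So $M$ is finite and separable over $C(t)^h$, and it has a coordinate $z$ by Theorem \ref{ratth}. Set $r=\|z\|$. If $p=1$ then $x=t$ works by (F3). If $r=0$ then $C$ is dense in $M$, so every automorphism of $\Omega$ over $C(t)^h$ fixes $M$, and again $x=t$ works. Assume now that $p>1$ and $r>0$.

Choose a finite Galois extension $E'/E$ with $z\in K^hE'$. The group $G=\Gal(K^hE'/K^h)$ acts faithfully on $E'$. Each $\sigma\in G$ extends to an isometric automorphism of $\Omega$ preserving $C$ and $M$. So $\sigma z$ is a coordinate of $M$ with $\|\sigma z\|=r$. By Lemma \ref{coordlem} there are $\lambda_\sigma\in C$ and $0<\delta<1$ with
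$$\|\sigma z-\lambda_\sigma z\|\le\delta r\qquad(\sigma\in G).$$
Let $(e_i)$ and $(e_i^*)$ be bases of $E'$ over $E'^G$ that are dual for $\Tr=\sum_{\sigma\in G}\sigma$. Since $E'$ is perfect, their $p$-th roots are again dual bases. Taking roots repeatedly, we achieve that $\delta|e_i||e_i^*|<1$ for all $i$.

These are also dual bases of $K^hE'$ over $K^h$. Thus $z=\sum e_i^*x_i$ with $x_i=\Tr(e_iz)\in K^h$, and $r\le|e_i^*|\,\|x_i\|$ for some $i$. For this $i$ and $\lambda=\sum_\sigma\sigma(e_i)\lambda_\sigma$ we obtain
$$\|x_i-\lambda z\|\le\delta|e_i|r\le\delta|e_i||e_i^*|\,\|x_i\|<\|x_i\|.$$
The field $K$ is dense in $K^h$, so some $x\in K$ satisfies $\|x-\lambda z\|<\|x\|$. It is a coordinate by Lemma \ref{coordlem}.
\end{proof}

\subsection{Discs over perfect fields}

\begin{lem}\label{axlem}
If a disc $D$ meets $C$, then some non-zero $f\in E^\circ[T]$ has exactly one root in $D$, counted with multiplicity.
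\end{lem}
\begin{proof}
Each element of $\Gal(C/E^h)$ is an isometry, so it either preserves $D\cap C$ or moves it to a disjoint set. Let $F$ be the fixed field of the stabilizer of $D\cap C$, which is an open subgroup. We claim that $F$ meets $D$.

Take $\alpha\in D\cap C$. Its conjugates $\alpha_1,\dots,\alpha_d$ over $F$ lie in $D$, so $\Delta=\max|\alpha_i-\alpha|$ is less than the radius of $D$. It suffices to show that $\mu=\inf_{b\in F}|\alpha-b|$ is at most $\Delta$. Let $q$ be the largest power of $p$ dividing $d$, so that $\binom dq\in k^\times$. Let $b\in F$. As $F$ is perfect, the $q$-th elementary symmetric function of the $\alpha_i-b$ equals $\binom dqc^q$ for some $c\in F$. We have $|\alpha_i-b|=|\alpha-b|$, so each of the $\binom dq$ terms of this function is within $\Delta|\alpha-b|^{q-1}$ of $(\alpha-b)^q$. Hence
$$\mu^q\le|\alpha-b-c|^q=|(\alpha-b)^q-c^q|\le\Delta|\alpha-b|^{q-1}.$$
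Letting $|\alpha-b|$ tend to $\mu$ proves the claim.

Now let $a\in F\cap D$. An element of $\Gal(C/E^h)$ taking $a$ into $D$ stabilizes $D\cap C$, so it fixes $a$. Thus the minimal polynomial of $a$ over $E^h$, which is separable, has exactly one root in $D$. By continuity of roots, so does any sufficiently close monic polynomial of the same degree over the dense subfield $E$. It remains to clear denominators.
\end{proof}

The next theorem is the only result of this section that is used later.

\begin{theor}\label{relth}
Let $K$ be as in Theorem \ref{descth} and let $Z\subset K^\circ$ be finite. Then there are a finite tuple $\theta$ in $C$, an element $y\in\Omega^{\circ\circ}\setminus C$ and a finite set $W$ with $Z\subset W\subset K^\circ$ such that

(i) $W\subset\hull{m^\circ,y}$, where $m=E(\theta)$;

(ii) $y$ and the entries of $\theta$ lie in $\Frac\hull W$.
\end{theor}
\begin{proof}
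Step 1. {\it Choice of the disc.} By Theorem \ref{descth}, $K^h=E(a_0,x)^h$ with $a_0\in C$ and $x\in K$. The valuation ring of this field is the hull of $K^\circ$, and also of $E(a_0,x)^\circ$. By the first description we can enlarge $Z$ so that $a_0,x\in\Frac\hull Z$. By the second, $Z\subset\hull{\varphi_1(x),\dots,\varphi_N(x)}$ for some non-zero $\varphi_\nu\in E(a_0)(T)$ with $|\varphi_\nu(x)|\le1$.

Let $D_1$ be a disc centered at $x$ that meets $C$ and avoids the zeros and poles of all $\varphi_\nu$. Then $|\varphi_\nu|\le1$ on $D_1$. By Lemma \ref{axlem}, some $f_1\in E^\circ[T]$ has a single root $a_1$ in $D_1$. The disc
$$D_2=\{\xi:|\xi-x|<|a_1-x|\}\subset D_1$$
also meets $C$, because $|a_1-x|>\|x\|$. So some $f_2\in E^\circ[T]$ has a single root $a_2$ in $D_2$. Set
$$\theta=(a_0,a_1,a_2),\qquad m=E(\theta),\qquad Y=\frac{T-a_2}{a_1-a_2},\qquad y=Y(x).$$
Since $|a_1-a_2|=|a_1-x|$, the disc $D_2$ is given by $|Y|<1$. In particular $|y|<1$.

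Step 2. {\it If $\varphi\in m(T)$ and $|\varphi|\le1$ on $D_2$, then $\varphi(x)\in\hull{m^\circ,y}$.} Write $\varphi=P(Y)/Q(Y)$ in lowest terms with $Q(0)=1$. As $Q$ has no zeros in the open unit disc, it lies in $m^\circ[Y]$ and has absolute value $1$ on that disc. Then $|P|\le1$ on the disc, which forces $P\in m^\circ[Y]$. This proves the claim. In particular, $Z\subset\hull{m^\circ,y}$.

Step 3. {\it Recovering $a_1$ and $a_2$.} Let $(f,a,D)$ be either of the triples $(f_j,a_j,D_j)$. Put $h=f/f'$, let $\alpha$ run over the roots of $f$ with multiplicity, and define $b_i\in E(T)$ by
\begin{equation}\label{newtoneq}
\frac{f(T-hU)}{f(T)}=\prod_\alpha\Bigl(1-\frac{h}{T-\alpha}\,U\Bigr)=1-U+\sum_{i\ge2}b_iU^i.
\end{equation}
Let $\xi\in D\setminus\{a\}$. Then $|\xi-a|<|\xi-\alpha|$ for $\alpha\ne a$. Since $1/h=\sum1/(T-\alpha)$, we get $|h(\xi)|=|\xi-a|$. So $h(\xi)/(\xi-\alpha)$ has absolute value $1$ for $\alpha=a$ and less than $1$ otherwise. It follows that $|b_i(\xi)|<1$. By continuity $|b_i|\le1$ on all of $D$, and Step 2 gives $b_i(x)\in\hull{m^\circ,y}$.

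Let $W$ consist of $Z$ and, for both triples, the coefficients of $f$ and the elements $b_i(x)$. Then $W\subset K^\circ$ and (i) holds. At $T=x$, the polynomial (\ref{newtoneq}) has coefficients in $\hull W$ and reduces to $1-U$. By Hensel's lemma it has a root in $\hull W$. Its only root in $\Omega^\circ$ is $(x-a)/h(x)$. Since $x$ and $h(x)$ lie in $\Frac\hull W$, so does $a$. Thus this field contains $x,a_0,a_1,a_2$, which proves (ii).
\end{proof}

\section{Inseparable local uniformization}\label{unifsec}

\subsection{Height one case}\label{honesec}
Let $k$ be perfect, and let $K/k$ be a finitely generated valued field of height at most one such that $\wt K$ is algebraic over $k$. Take $\Omega$ to be an algebraic closure of $K$ with an extension of the valuation. Elements with multiplicatively independent values are algebraically independent. So we can fix a transcendence basis $t=(t_1,\dots,t_n)$ of $K/k$ in $K^\circ$ such that $|t_1|,\dots,|t_s|$ is a basis of $|K^\times|\otimes\bfQ$ for some $s\le n$.

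A {\em root extension} of $K$ is a field $K(t_1^{1/q_1},\dots,t_n^{1/q_n})$, where the $q_i$ are powers of $p$. The root extensions form a directed family. Their union is algebraic over $k(t)^\perf$, so it is perfect and equals $K^\perf$.

\begin{theor}\label{honeth}
Every finite subset $Z$ of $(K^\perf)^\circ$ is contained in a finite subset $W$ of $(K^\perf)^\circ$ such that

(i) $k(W)$ is a root extension of $K$;

(ii) $\hull W$ is regular;

(iii) $\hull W$ has a system of parameters contained in $k(t)$.
\end{theor}
\begin{proof}
We use induction on $n-s$. The case $n=s$ is proved in \S\ref{basesec}. Assume that $n>s$. Then $s>0$, since otherwise $K=\wt K$ would be algebraic over $k$. Set $t'=(t_1,\dots,t_{n-1})$ and $E=k(t')^\perf$, and let $C$ be the algebraic closure of $E$ in $\Omega$. The fields $C$ and $\Omega$ have the same value group and the same residue field, so \S\ref{curvesec} applies.

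Step 1. {\it Uniformize the fiber.} Enlarge $Z$ so that it contains $t$ and $k(Z)$ is a root extension of $K$. Theorem \ref{relth}, applied to the field $E(Z)$, gives $\theta$, $m=E(\theta)$, $y$ and a finite set $W_1$ with $Z\subset W_1\subset E(Z)^\circ$ such that
\begin{equation}\label{twoeq}
W_1\subset\hull{m^\circ,y}\qquad\text{and}\qquad\theta,y\in\Frac\hull{W_1}.
\end{equation}
After adding to $W_1$ suitable $p$-power roots of $t_1,\dots,t_{n-1}$, the field $k(W_1)$ is a root extension of $K$. These roots lie in $m^\circ$, so (\ref{twoeq}) still holds.

Step 2. {\it Uniformize the base.} The induction hypothesis applies to $K_0=k(t',\theta)$ with the basis $t'$, and $K_0^\perf=m$. Consider the finite sets $W_0\subset m^\circ$ that contain $t'$ and satisfy (i)--(iii) for $(K_0,t')$. They form a directed family with union $m^\circ$. Hence the rings $S_0=\hull{W_0}$ have union $(m^h)^\circ$, and the rings $S=\hull{W_0,y}$ have union $\hull{m^\circ,y}$. Each $S$ is regular by Lemma \ref{varlem}. Take $W_0$ so large that $W_1\subset S$.

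Step 3. {\it After enlarging $W_0$, the ring $S$ has a system of parameters in $k(t)$.} View $t_n\in S$ as a series in $S_0[[y]]$. Its constant term is algebraic over $k(t')$, so it is a root of a non-zero polynomial $P$ with coefficients in $k[t']$. As $t_n$ is transcendental over $k(t')$,
$$P(t_n)=\sum_{i\ge1}c_iy^i$$
is a non-zero series without constant term. Finitely many $c_i$ generate the same ideal of $S_0$ as all of them. Let $c$ be one of these generators with the largest absolute value. Choose $N\ge1$ and a Laurent monomial $\pi$ in $t_1,\dots,t_s$ with $|c|^N=|\pi|$.

The rings $S_0$ exhaust the valuation ring $(m^h)^\circ$. So, after enlarging $W_0$, the element $c$ divides all $c_i$ in $S_0$, and $c^N/\pi$ is a unit of $S_0$. By faithful flatness $c$ divides $P(t_n)$ in $S$. Hence
$$g=\frac{P(t_n)^N}{\pi}=\frac{c^N}{\pi}\Bigl(\frac{P(t_n)}c\Bigr)^N$$
lies in $S\cap k(t)$. The series $P(t_n)/c$ has no constant term and has a coefficient equal to $1$. Therefore the image of $g$ in the discrete valuation ring $S/\gtm_0S$ is a non-zero non-unit. Adding $g$ to a system of parameters of $S_0$ contained in $k(t')$, we obtain a system of parameters $\Pi\subset k(t)$ of $S$.

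Step 4. {\it Descent.} We have $k(W_0)=k(t',\theta,u)$ for a tuple $u$ of $p$-power roots of $t_1,\dots,t_{n-1}$. These roots lie in $S_0$ because $S_0$ is normal. Set
$$W=W_1\cup u\cup\Pi\subset S.$$
Then $k(W)=k(W_1)(u)$ is a root extension of $K$. The field $\Frac\hull W$ contains $t'$ and $u$, and it contains $\theta$ and $y$ by (\ref{twoeq}). So it contains $W_0\cup\{y\}$. Lemma \ref{zmtlem} now gives $\hull W=S$, and $W$ satisfies (i)--(iii).
\end{proof}

\subsection{Induction on height}
We first record how to reduce the field of constants.

\begin{lem}\label{constlem}
Let $F$ be a field and let $V\supset F^\perf$ be a valuation ring. Assume that a finite set $Z$ lies in a chart of $V$ over $F^\perf$. Then there are a finite purely inseparable extension $l/F$ and a finite set $b$ with $Z\subset b\subset V$ such that $l[b]$ is $l$-smooth and the center of $V$ on it is a simple point.
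\end{lem}
\begin{proof}
Regular points of varieties over a perfect field are smooth. So the chart is a localization of a smooth algebra $B=F^\perf[b]\subset V$ with $Z\subset b$. Let $\gtq\subset B$ be the center of $V$, and write $B=F^\perf[T]/I$ and $B/\gtq=F^\perf[T]/J$, where the variables $T$ correspond to $b$. Let $l$ be generated over $F$ by the coefficients of finite sets of generators of $I$ and $J$. Then $l[b]\otimes_lF^\perf=B$, so $l[b]$ is smooth. Likewise $(l[b]/(\gtq\cap l[b]))\otimes_lF^\perf=B/\gtq$ is reduced, so the residue field of the center is separable over $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perfth}]
Let $Z\subset V$ be finite. Replacing $V$ by $V\cap k(Z)^\perf$ does not increase the height and makes it finite. We make this replacement and argue by induction on the height.

Step 1. {\it Height at most one.} Lift a transcendence basis of the residue field over $k$ to $V$. The lifts generate a subfield $F\subset V$, finitely generated over $k$. Theorem \ref{honeth} applies to $F^\perf(Z)$ over the ground field $F^\perf$. It gives a chart $\calO_W$ over $F^\perf$ containing $Z$. Take $l[b]$ as in Lemma \ref{constlem}. Since $l$ is a finitely generated extension of $k$, the local ring of $l[b]$ at the center of $V$ is a chart over $k$.

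Step 2. {\it Matching two charts.} Assume that the height exceeds one, and choose a prime $P\subset V$ that is neither zero nor maximal. The valuation rings $V_P$ and $\ol V=V/P$ are perfect and have smaller height, and $V$ is the preimage of $\ol V$ in $V_P$. By induction $Z$ lies in a chart $R$ of $V_P$. Let $\gtm$ be its maximal ideal and $\kappa$ its residue field. By induction again, $\ol V\cap\kappa^\perf$ has a chart $\ol R$ containing the image of $Z$ and a set of generators of the field $\kappa$. Then $\Frac(\ol R)$ is finite and purely inseparable over $\kappa$.

If $\Frac(\ol R)\ne\kappa$, choose $\alpha\in R$ whose residue is a $p$-th power in $\Frac(\ol R)$ but not in $\kappa$. The ring $R[T]/(T^p-\alpha)$ is finite and free over $R$, and is local with maximal ideal generated by $\gtm$. So it is regular, and it maps isomorphically onto $R[\alpha^{1/p}]\subset V_P$. This is a chart whose residue field is a larger subfield of $\Frac(\ol R)$. Repeating, we achieve that $\kappa=\Frac(\ol R)$.

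Step 3. {\it Composing the charts.} Let $R^+\subset R$ be the preimage of $\ol R$. It lies in $V$ and contains $Z$ and $\gtm$. Its localization at $\gtm$ is $R$, because $\kappa=\Frac(\ol R)$. So a sufficiently large finitely generated $k$-subalgebra $A\subset R^+$ has the following properties, where $\gtp=A\cap\gtm$: it contains $Z$ and a regular system of parameters $x_1,\dots,x_d$ of $R$, the ring $A_\gtp$ equals $R$, and $\ol R$ is the local ring of $A/\gtp$ at the center of $\ol V$.

Choose $a\in A\setminus\gtp$ with $a\gtp\subset(x_1,\dots,x_d)A$. Set
$$A'=A[x_1/a,\dots,x_d/a]\subset R^+,\qquad\gtp'=(x_1/a,\dots,x_d/a)A'.$$
Then $\gtp\subset\gtp'\subset\gtm$, so $A'/\gtp'=A/\gtp$. It follows that $\gtp'=A'\cap\gtm$ and $A'_{\gtp'}=R$. Let $R'$ be the local ring of $A'$ at the center of $V$. Its prime ideal $\gtp'R'$ has height $d$, is generated by $d$ elements, and has the regular quotient $\ol R$. Thus the maximal ideal of $R'$ is generated by $d+\dim\ol R\le\dim R'$ elements. So $R'$ is a chart of $V$ containing $Z$.
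\end{proof}

\subsection{Arbitrary ground fields}
\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\Spec(k[Z])$ with $Z$ finite, and let $V$ be the valuation ring of $K^\perf$ over $K^\circ$. By Theorem \ref{perfth}, $Z$ lies in a chart of $V$ over $k^\perf$. Take $l/k$ and $b\supset Z$ as in Lemma \ref{constlem}. The field $L=l(b)$ is finite and purely inseparable over $lK$.

Choose a power $q$ of $p$ such that the set $b^q$ of $q$-th powers lies in $K$. Then $X'=\Spec(k[Z,b^q])$ is an affine model refining $X$. The ring $l[b]$ is normal, is integral over $k[Z,b^q]$, and has fraction field $L$. Hence $\Nr_L(X')=\Spec(l[b])$, and the center of the valuation on it is a simple $l$-smooth point.
\end{proof}

\section{Abhyankar valuations}\label{abhsec}
It remains to prove Theorem \ref{honeth} when $n=s$.

\subsection{Absence of defect}

\begin{prop}\label{stabprop}
Let $K$ be a valued field, finite over $F=k(x_1,\dots,x_n)$, and assume that $|x_1|,\dots,|x_n|$ is a $\bfZ$-basis of $|K^\times|$. Then $[K^h:F^h]=[\wt K:k]$.
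\end{prop}
\begin{proof}
Distinct monomials in $x$ have distinct values, so $\wt F=k$. Write the valuation of $F$ additively as $v\colon F^\times\to\bfZ^n$, with $v(x^\gamma)=\gamma$ and the induced order on $\bfZ^n\subset\bfQ^n$. The value of a Laurent polynomial is its smallest exponent. Let $v_j$ be the extensions of $v$ to $K$, with value groups $\Gamma_j\subset\bfQ^n$ and invariants $d_j,e_j,f_j$ as in (F2). It suffices to prove that $d=[K:F]$ is at most $\sum e_jf_j$. Indeed, (F2) then forces $d_j=e_jf_j$ for all $j$, and the given valuation has $e_j=1$.

Set $w=\min_jv_j$. Let $a\in K^\times$ have characteristic polynomial $T^d+a_1T^{d-1}+\dots+a_d$ over $F$. The values of its roots are the $v_j(a)$, so the Newton polygon gives
\begin{equation}\label{polyeq}
w(a)=\min_{a_i\ne0}v(a_i)/i.
\end{equation}
Choose a basis $b_1,\dots,b_d$ of $K/F$. Multiplying it by a common denominator, we may assume that its structure constants are polynomials in $x$, say with exponents in $[-c,c]^n$. Let $U_N$ be the $k$-span of the elements $x^\gamma b_i$ with $\gamma\in\bfZ^n\cap[-N,N]^n$. Its dimension is $d(2N+1)^n$.

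For non-zero $a\in U_N$, the matrix of multiplication by $a$ consists of Laurent polynomials with exponents in the cube $Q=[-N-c,N+c]^n$. So the exponents of $a_i$ lie in $iQ$, and $w(a)\in Q$ by (\ref{polyeq}).

Filter $U_N$ by the subspaces $\{w\ge\gamma\}$. The graded piece of degree $\gamma$ embeds into
$$\bigoplus_j\{a\in K:v_j(a)\ge\gamma\}/\{a\in K:v_j(a)>\gamma\}.$$
The $j$-th summand has dimension $f_j$ over $k$ if $\gamma\in\Gamma_j$, and vanishes otherwise. The lattice $\Gamma_j$ contains $\bfZ^n$ with index $e_j$. Therefore
$$d(2N+1)^n\le\sum_jf_j\,\#(\Gamma_j\cap Q)=\Bigl(\sum_je_jf_j+o(1)\Bigr)(2N+1)^n,$$
and we conclude by letting $N$ tend to infinity.
\end{proof}

\subsection{The induction base}\label{basesec}
\begin{proof}[Proof of Theorem \ref{honeth} for $n=s$]
Replace $K$ by a root extension containing $Z$. We will find $W$ with $k(W)=K$. Since $K/k(t)$ is finite, $|K^\times|$ is a lattice of rank $n$ and $\wt K/k$ is finite. Choose $x_1,\dots,x_n\in K$ whose values form a basis of $|K^\times|$. They form a transcendence basis of $K$. As $k$ is perfect, Hensel's lemma lifts $\wt K$ to a finite extension $k'\subset K^h$ of $k$. Then $K^h=k'(x)^h$ by Proposition \ref{stabprop}.

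Let $\mu_i$ be the Laurent monomial in $x$ with $|\mu_i|=|t_i|$. Enlarge $Z\subset K^\circ$ so that it generates $K$, its residues generate $\wt K$, and it contains all $t_i/\mu_i$. The set $Z$ lies in the hull of finitely many elements of $k'(x)^\circ$. Write each of them as $f/g$, where $f$ and $g$ are Laurent polynomials over $k'$ and the term of $g$ of largest absolute value is $1$. All monomials in $f$ and $g$ then have absolute value at most $1$.

By Lemma \ref{monlem}, we can replace $x$ by another basis of the group of monomials so that $|x_i|<1$ and all $f$ and $g$ become polynomials. Thus $Z$ lies in $S=\hull{k',x}$. This ring is the henselization of $k'[x]$ at the origin, so it is regular. Put $W=Z\cup\{x_1,\dots,x_n\}$. The ring $\hull W\subset S$ contains $k'$ by Hensel's lemma, hence equals $S$. This proves (i) and (ii).

The $\mu_i$ generate a subgroup of finite index $N$ in the group of monomials, and each $t_i/\mu_i$ is a unit of $S$. So, for each $j$, some Laurent monomial in $t$ equals $x_j^N$ times a unit of $S$. These $n$ monomials form a system of parameters, which proves (iii).
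\end{proof}

\appendix
\section{Monoids}
The following classical fact underlies Zariski's use of Perron transforms \cite{Zar}; see also \cite[6.1.30]{GR}.

\begin{lemsect}\label{monlem}
Let $\Lambda$ be a totally ordered lattice, written additively. Every finite set of non-negative elements lies in the monoid generated by some basis of $\Lambda$ consisting of positive elements.
\end{lemsect}
\begin{proof}
Start with any positive basis $e_1,\dots,e_n$. Subtracting a basis element from a larger one gives a positive basis that generates a larger monoid. So it suffices to show that such moves bring a single $\gamma=\sum a_ie_i\ge0$ into the monoid.

Suppose that the largest coefficient $a_i$ is positive and the smallest coefficient $a_j$ is negative. The move involving $e_i$ and $e_j$ replaces one of $a_i,a_j$ by $a_i+a_j$, which lies strictly between them, and keeps the other coefficients. Either the difference between the largest and the smallest coefficient drops, or it is unchanged and fewer coefficients take these two values. So after finitely many moves no two coefficients have opposite signs. Since $\gamma\ge0$, they are then all non-negative.
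\end{proof}

\begin{thebibliography}{DHLY}

\bibitem[AD]{AD}
Antieau, B.; Datta, R.: {\it Valuation rings are derived splinters}, arXiv:2002.01067.

\bibitem[Ax]{Ax}
Ax, J.: {\it Zeros of polynomials over local fields -- the Galois action}, J. Algebra {\bf 15} (1970), 417--428.

\bibitem[CP]{CP}
Cossart, V.; Piltant, O.: {\it Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra {\bf 320} (2008), 1051--1082, and {\bf 321} (2009), 1836--1976.

\bibitem[Cut]{Cut}
Cutkosky, S. D.: {\it Local uniformization of Abhyankar valuations}, Michigan Math. J. {\bf 71} (2022), 859--891.

\bibitem[dJ]{dJ}
de Jong, A. J.: {\it Smoothness, semi-stability and alterations}, Publ. Math. IHES {\bf 83} (1996), 51--93.

\bibitem[DG]{DG}
Dutta, A.; Ghosh, R.: {\it Relative approximation degrees and the henselian rationality problem over perfect fields}, arXiv:2609.03451.

\bibitem[DHLY]{DHLY}
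Ducros, A.; Hrushovski, E.; Loeser, F.; Ye, J.: {\it Tropical functions on a skeleton}, arXiv:2210.04003.

\bibitem[DL]{DL}
Ducros, A.; Loeser, F.: {\it Nash structure of curves over a valued field and tame henselian rationality}, arXiv:2608.00659.

\bibitem[Duc]{Duc}
Ducros, A.: {\it Toute forme mod\'er\'ement ramifi\'ee d'un polydisque ouvert est triviale}, Math. Z. {\bf 273} (2013), 331--353.

\bibitem[EGA]{EGA}
Grothendieck, A.; Dieudonn\'e, J.: {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV$_4$}, Publ. Math. IHES {\bf 32} (1967).

\bibitem[EP]{EP}
Engler, A. J.; Prestel, A.: {\it Valued fields}, Springer, Berlin, 2005.

\bibitem[GR]{GR}
Gabber, O.; Ramero, L.: {\it Almost ring theory}, Lecture Notes in Mathematics 1800, Springer, Berlin, 2003.

\bibitem[KK1]{KK1}
Knaf, H.; Kuhlmann, F.-V.: {\it Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 38} (2005), 833--846.

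\bibitem[KK2]{KK2}
Knaf, H.; Kuhlmann, F.-V.: {\it Every place admits local uniformization in a finite extension of the function field}, Adv. Math. {\bf 221} (2009), 428--453.

\bibitem[Kuh1]{Kuh1}
Kuhlmann, F.-V.: {\it Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. {\bf 362} (2010), 5697--5727.

\bibitem[Kuh2]{Kuh2}
Kuhlmann, F.-V.: {\it Elimination of ramification II: henselian rationality}, Israel J. Math. {\bf 234} (2019), 927--958.

\bibitem[KV]{KV}
Kuhlmann, F.-V.; Vlahu, I.: {\it The relative approximation degree in valued function fields}, Math. Z. {\bf 276} (2014), 203--235.

\bibitem[LM]{LM}
Lazarsfeld, R.; Musta\c{t}\u{a}, M.: {\it Convex bodies associated to linear series}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 42} (2009), 783--835.

\bibitem[NS]{NS}
Novacoski, J.; Spivakovsky, M.: {\it Reduction of local uniformization to the rank one case}, in: Valuation theory in interaction, Eur. Math. Soc., Z\"urich, 2014, 404--431.

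\bibitem[Tem1]{Tem1}
Temkin, M.: {\it Stable modification of relative curves}, J. Algebraic Geom. {\bf 19} (2010), 603--677.

\bibitem[Tem2]{Tem2}
Temkin, M.: {\it Inseparable local uniformization}, J. Algebra {\bf 373} (2013), 65--119; arXiv:0804.1554.

\bibitem[Zar]{Zar}
Zariski, O.: {\it Local uniformization on algebraic varieties}, Ann. of Math. {\bf 41} (1940), 852--896.

\end{thebibliography}
\end{document}
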